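# A short proof of recoverability by scaffolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jekel proved that a countable, locally finite graph with boundary that is "recoverable by scaffolds" has its edge weights determined by its boundary behavior, over any field. He also proved that critical circular planar graphs have this property. We give short, self-contained proofs that include nonlinear conductances. One triangular change of variables replaces the existence and uniqueness theory of harmonic continuation, and a count of corners replaces the geometric analysis of medial cells. A separate final section proves the pullback theorem, with a necessary correction to its statement.

## 1. Definitions and results

### Networks

A *∂-graph* $G$ is a countable, locally finite multigraph whose vertex set is partitioned into boundary and interior vertices, $V=\partial V\sqcup V^\circ$. We write $\bar e$ for the reverse of an oriented edge $e$, and $N[p]$ for the set consisting of $p$ and its neighbors.

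Fix an abelian group $M$. A *conductance* $\gamma$ assigns to each oriented edge a bijection $\gamma_e:M\to M$, with $\gamma_e(0)=0$ and $\gamma_{\bar e}(x)=-\gamma_e(-x)$. Nonzero weights $w(e)$ in a field $M$ are the case $\gamma_e(x)=w(e)x$. For $u:V\to M$ put
$$\Delta_\gamma u(p)=\sum_{e:\,q\to p}\gamma_e\big(u(p)-u(q)\big).$$
The function $u$ is *harmonic* if $\Delta_\gamma u=0$ on $V^\circ$. The *boundary behavior* $\Lambda(G,\gamma)$ is the set of pairs $(u|_{\partial V},\Delta_\gamma u|_{\partial V})$ with $u$ harmonic.

A *boundary edge* has both ends in $\partial V$. A *spike* joins an interior vertex to a boundary vertex of degree one, its *leaf*. A *stripping operation* does one of the following:

- deletes a set of boundary edges;
- deletes a set of isolated boundary vertices;
- contracts a set of vertex-disjoint spikes, that is, deletes them and their leaves and makes their other ends boundary vertices.

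A vertex that stays interior keeps all its edges.

### Scaffolds

Let $S$ be a set of oriented edges with $S\cap\bar S=\varnothing$. If $p\to v$ is in $S$, call $p$ a *tail* and $v$ a *head*. Put
$$A=\{\text{interior vertices that are not heads}\},\qquad Z=\{\text{interior vertices that are not tails}\}.$$
Paths may be empty and may repeat edges. A path is *increasing* if it has no edge in $\bar S$ and no two consecutive edges outside $S$. The set $S$ is a *scaffold* if:

- **(S1)** distinct edges of $S$ have distinct heads and distinct tails;
- **(S2)** no increasing path extends infinitely far backward;
- **(S3)** no increasing path runs from $A$ to $Z$.

An unoriented edge is *middle* if no increasing path through it starts in $A$ or ends in $Z$. The scaffold *certifies* a boundary edge if that edge is middle and lies in $S\cup\bar S$. It *certifies* a spike if the spike is middle and does not lie in $S\cup\bar S$.

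The graph $G$ is *recoverable by scaffolds* if there is a sequence of stripping operations $G=G_0\supseteq G_1\supseteq\cdots$, with empty intersection, such that each edge removed from $G_j$ is certified by some scaffold of $G_j$. It is *totally layerable* if every edge is middle for a scaffold that contains it (in one orientation), and also for a scaffold that does not.

These are the definitions of [J, §4]. "Increasing" has the meaning given in [J, §2.4] and used in the proofs there; the wording "at most two consecutive" in §4.1 is a slip. Critical circular planar graphs are defined in Section 4.

**Theorem 1** (Jekel [J, Theorems 4.10, 4.11, 6.6 and 9.1]).

**(a)** *If $G$ is recoverable by scaffolds and $\Lambda(G,\gamma)\subseteq\Lambda(G,\gamma')$, then $\gamma=\gamma'$. In particular, the boundary behavior determines the edge weights over every field.*

**(b)** *A totally layerable ∂-graph with no isolated interior vertex is recoverable by scaffolds.*

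**(c)** *A critical circular planar ∂-graph is totally layerable and has no isolated interior vertex. Hence (b) and (a) apply to it.*

### Previous work and what is new

Recoverability of critical circular planar networks with positive weights is due to Curtis, Ingerman and Morrow [CIM] and to Colin de Verdière, Gitler and Vertigan [CGV]. Johnson [Jo] extended it to signed and nonlinear real conductances, using a convexity theory for pseudoline arrangements. For positive weights, Kenyon and Wilson [KW] and George [G] give Pfaffian formulas on standard and well-connected networks respectively. The simplest proof I know of Theorem 1 in its full generality is that of [J]. The sequel [J+] refers to [Jo, J] for the inverse problem.

The contribution here is the proof, which makes three simplifications.

1. **Continuation.** In [J, Lemmas 4.4 and 4.7–4.9], harmonic continuation uses an order on edges, initial subnetworks, a uniqueness lemma, and an existence lemma proved by Zorn's lemma. Both lemmas split into cases, and the recovery of spikes is left to the reader. We order the *vertices* instead. Existence and uniqueness become the single observation that a map $T_\gamma$ is triangular. One test function, $T_\gamma^{-1}(t\delta_b)$, then recovers both spikes and boundary edges.
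2. **Exhaustion.** We show that greedy stripping works. This avoids building a filtration for each edge and then merging these filtrations [J, Lemmas 3.6, 4.5 and 4.6].
3. **Planarity.** Euler's formula treats all medial cells at once. It replaces the analysis of the cyclic order of strands around a cell, and the further cases for boundary cells, in [J, Lemmas 6.3 and 6.4].

Several ideas are borrowed. Testing an outer edge by harmonic continuation and then stripping it goes back to [CM, CIM]. The vertex order is the one familiar from zero forcing [AIM] and causal flows [DK]. The planar scaffold and the earliest-strand argument for acyclicity are Jekel's. The corner count is standard for plane bipolar orientations (cf. [RT, TT]). No result of these papers is assumed. The only external facts used are well-founded recursion, the Jordan curve theorem and Euler's formula.

## 2. Proof of Theorem 1(a)

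### A triangular change of variables

Fix a scaffold $S$. An edge of $S$ is not a loop and has no parallel edge, since otherwise going around repeatedly would violate (S2).

For each edge $p\to v$ of $S$, write
$$r\lhd v\quad\text{for all } r\in N[p]\setminus\{v\}.$$
Let $\le$ be the reflexive transitive closure of $\lhd$.

If $r\lhd v$, then the path $r\to p\to v$ (just $p\to v$ if $r=p$) is increasing. Indeed, $r\to p$ is not in $\bar S$, because the only edge of $S$ leaving $p$ goes to $v$. These paths end with edges of $S$, so their concatenations are increasing. Therefore:

> $(*)$ If $r\le v$, there is an increasing path from $r$ to $v$ that is empty or ends with an edge of $S$.

For the same reason, (S2) excludes infinite chains $\cdots\lhd v_2\lhd v_1$. So $\le$ is a well-founded partial order.

Define $T_\gamma:M^V\to M^V$ by
$$T_\gamma u(v)=\begin{cases}\Delta_\gamma u(p)&\text{if } p\to v\text{ is in }S,\\ u(v)&\text{if $v$ is not a head.}\end{cases}$$

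**Lemma 2.** *The map $T_\gamma$ is a bijection. If $T_\gamma u$ vanishes on a down-set of $\le$, then so does $u$.*

*Proof.* The value $T_\gamma u(v)$ depends only on $u(v)$ and the values $u(r)$ with $r\lhd v$. When the latter are fixed, it is a bijective function of $u(v)$, which occurs in exactly one term. When the latter are all zero, this bijection fixes $0$. The two assertions follow by well-founded recursion and induction. ∎

### Recovering one edge

Suppose $\Lambda(G,\gamma)\subseteq\Lambda(G,\gamma')$. This says precisely that every $\gamma$-harmonic $u$ has a *partner* $u'$, meaning a function with
$$u'=u\ \text{ on }\partial V,\qquad \Delta_{\gamma'}u'=\Delta_\gamma u\ \text{ on all of }V.\tag{1}$$
A vertex outside $A$ is a head or a boundary vertex, so (1) gives
$$T_{\gamma'}u'=T_\gamma u\quad\text{on }V\setminus A.\tag{2}$$

**Lemma 3.** *If $\Lambda(G,\gamma)\subseteq\Lambda(G,\gamma')$ and $S$ certifies $e$, then $\gamma_e=\gamma'_e$.*

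*Proof.* If $e$ is a spike, orient it as $a\to b$ with $b$ the leaf, and put $c=b$. If $e$ is a boundary edge, orient it as $a\to b$ so that it lies in $S$, and put $c=a$. In both cases $b,c\in\partial V$. We will measure the current at $c$.

Let $P$ be the down-set generated by $N[c]\setminus\{b\}$, and let $U=\{v:v\ge b\}$. We check three facts.

(i) *$P$ misses $A$.* Let $v\le r$ with $r\in N[c]\setminus\{b\}$. Continue the path $(*)$ from $v$ to $r$ by $r\to a\to b$, or just by $a\to b$ if $r=a$. This is an increasing path through the middle edge $e$, so $v\notin A$.

(ii) *$N[z]$ misses $U$ for each $z\in Z$.* Suppose $b\le v$ with $v\in N[z]$. Take the path $(*)$ from $b$ to $v$. If $v\ne z$, continue it by $v\to z$, which is not in $\bar S$ because $z$ is not a tail. If $e$ is a spike, this path already begins with $\bar e$. Otherwise prepend $e\in S$. Either way, an increasing path through a middle edge ends in $Z$, a contradiction.

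(iii) *$P$ misses $U$; equivalently, $b\notin P$.* For a boundary edge, every generator of $P$ is $\lhd b$. For a spike, $b$ is not a tail and its only neighbor is $a$, so $b\lhd v$ implies $a\lhd v$. Thus $b<a$ would imply $a<a$.

Now fix $t\in M$ and put
$$u=T_\gamma^{-1}(t\delta_b),$$
where $t\delta_b$ equals $t$ at $b$ and $0$ elsewhere. By Lemma 2, $u$ vanishes on the down-set $V\setminus U$. Hence $\Delta_\gamma u=0$ on $Z$, by (ii). Any other interior vertex $p$ is the tail of an edge $p\to v$ of $S$ with $v\ne b$, so $\Delta_\gamma u(p)=T_\gamma u(v)=0$. Thus $u$ is harmonic.

Let $u'$ be a partner of $u$. By (2), (i) and (iii), both $T_\gamma u$ and $T_{\gamma'}u'$ vanish on $P$. By Lemma 2, so do $u$ and $u'$. In particular they vanish at $a$, and no edge at $c$ other than $e$ carries current in either network. So (1) at $c$ gives
$$\gamma_e(x)=\gamma'_e(x),\qquad\text{where }x=u(b)=u'(b).$$
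Finally, $t=T_\gamma u(b)$ equals $x$ for a spike and $-\gamma_e(x)$ for a boundary edge. Hence $x$ ranges over $M$ as $t$ does. ∎

### Removing recovered edges

**Lemma 4.** *Let $G^-$ arise from $G$ by a stripping operation. If $\Lambda(G,\gamma)\subseteq\Lambda(G,\gamma')$ and $\gamma=\gamma'$ on the removed edges, then $\Lambda(G^-,\gamma)\subseteq\Lambda(G^-,\gamma')$.*

*Proof.* Let $u$ be $\gamma$-harmonic on $G^-$. Extend it harmonically to $G$: give deleted isolated vertices the value $0$, and give each deleted leaf the value that makes $\Delta_\gamma u$ vanish at its neighbor. Let $u'$ be a partner on $G$.

Then $u=u'$ at both ends of each removed edge $e$. For a boundary edge this is immediate. For a spike it holds because the potentials and currents agree at the leaf and $\gamma_e=\gamma'_e$ is injective. So $u=u'$ on the boundary of $G^-$, and each removed edge carries the same current in the two networks. Subtracting these currents from (1) shows that $u'$ restricts to a partner of $u$ on $G^-$. ∎

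Apply Lemmas 3 and 4 alternately along $G_0\supseteq G_1\supseteq\cdots$. Every edge is removed at some finite stage, so $\gamma=\gamma'$. This proves (a). ∎

## 3. Proof of Theorem 1(b)

Strip $G$ greedily, in rounds. In each round, delete all boundary edges, then contract one spike at each interior vertex that has one, then delete all isolated boundary vertices.

A scaffold of $G$ restricts to a scaffold of each resulting graph, and middle edges stay middle. This is because no increasing paths are created and the sets $A$ and $Z$ can only shrink. By total layerability, every removed edge is therefore certified.

Call a vertex *exposed* if it is a boundary vertex at some stage. It suffices to show that every vertex is exposed. Then every edge is eventually removed, and by local finiteness so is every vertex.

Suppose $v$ is not exposed. Choose an edge $e$ leaving $v$, and a scaffold $S$ for which $e$ is middle and not in $S\cup\bar S$. Let $r\le v$ be a minimal unexposed vertex. The path $(*)$ from $r$ to $v$, followed by $e$, shows that $r\notin A$. So $S$ contains an edge $p\to r$.

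By minimality, the finitely many vertices of $N[p]\setminus\{r\}$ have all been exposed by the start of some round. That round deletes all remaining edges at $p$ except $pr$, which survives because $r$ is interior. Then $pr$ is a spike, so $r$ is exposed in the same round. This is a contradiction. ∎

## 4. Proof of Theorem 1(c)

A ∂-graph embedded in the closed disk is *critical circular planar* if it has a lensless medial strand arrangement. This means the following.

- There are finitely many simple arcs, the *strands*, with distinct endpoints on the circle and otherwise in the open disk. Two strands meet at most once, transversally, and no three meet at a point.
- The *cells* into which the strands cut the disk are colored black and white, with adjacent cells colored differently.
- The vertices $p$ correspond bijectively to the black cells $C_p$, and $p\in\partial V$ exactly when $C_p$ touches the circle.
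- The edges $e$ correspond bijectively to the crossings $x_e$. The edge $e$ joins the vertices of the two black corners at $x_e$.

Let there be $n$ strands and $m$ crossings. If $n=0$ there are no edges or interior vertices, so assume $n\ge1$. Number the endpoints $z_1,\dots,z_{2n}$ counterclockwise, starting anywhere. Direct each strand, and each of the $2n$ arcs of the circle, from its lower-numbered end to its higher-numbered end. This gives a connected plane digraph $D$ whose bounded faces are the cells.

**Step 1: $D$ is acyclic.** Suppose $K$ is a directed cycle. It cannot consist only of arcs of the circle. Among the strands that contribute a segment to $K$, choose $s$, running from $z_i$ to $z_j$, with $i$ least.

If $K$ meets the circle, its lowest-numbered point $z_k$ is entered along a strand, so $k>i$. Thus $K$ avoids $z_1,\dots,z_i$.

Call the side of $s$ that contains the counterclockwise arc from $z_i$ to $z_j$ the *inside*. Any other strand used by $K$ starts after $z_i$. If it crosses $s$, it has exactly one endpoint on this arc, which must be its start. So it crosses from the inside to the outside. At $z_j$, too, $K$ can join $s$ only from the inside and leave it only to the outside. Since $K$ must leave $s$ and then cannot return, we have a contradiction.

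**Step 2: each cell has exactly one source and one sink.** Call a corner of a cell a *source* if both of its sides point away from it, and a *sink* if both point toward it. Sources and sinks alternate around a cell. By Step 1, every cell has at least one source.

There is one source at each crossing and one at the start of each strand, with one extra at $z_1$. There is none at the end of a strand. The total is $m+n+1$.

The graph $D$ has $m$ vertices of degree four and $2n$ of degree three, hence $2m+3n$ edges. By Euler's formula the number of cells is
$$(2m+3n)-(m+2n)+1=m+n+1.$$
So every cell has exactly one source and one sink, and its boundary consists of two directed paths from the source to the sink.

**Step 3: the scaffold.** At each crossing the source and the sink are opposite corners, so they have the same color. When they are black, put the corresponding edge in $S$, oriented from the sink corner to the source corner. Thus an edge $p\to q$ of $S$ leaves $C_p$ through its sink and enters $C_q$ through its source.

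Step 2 gives (S1). If $p$ is interior, all corners of $C_p$ are at crossings, so $p$ is both a head and a tail. Hence $A=Z=\varnothing$. It follows that (S3) holds, every edge is middle, and no interior vertex is isolated.

For (S2), let $e,e'$ be consecutive edges of an increasing path, meeting at $p$. One of them is in $S$, so $e'\ne\bar e$, and they use different corners of $C_p$. Either $e$ uses the source or $e'$ uses the sink. By Step 2, $D$ has a nonempty directed path from $x_e$ to $x_{e'}$. Since $D$ is finite and acyclic, (S2) follows.

**Step 4: both kinds of scaffold occur.** Fix an edge $e$. Shifting the numbering so that $z_1$ becomes the last endpoint reverses the strand at $z_1$ and no other strand. Keep shifting until one of the two strands through $x_e$ is reversed. The source at $x_e$ then moves to an adjacent corner, which has the other color. So $e$ belongs to the scaffold for one numbering and not for another, and it is middle in both.

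This completes the proof of Theorem 1. ∎

## 5. Supplement: pullbacks

An *unramified harmonic morphism* (UHM) $f:G\to H$ sends vertices to vertices and interior vertices to interior vertices. Each edge is either mapped to an edge, compatibly with ends and reversal, or *collapsed* to the common image of its ends. The uncollapsed edges at a vertex $p$ must map injectively to the edges at $f(p)$, and bijectively if $p$ is interior. Covering maps, inclusions of harmonic subgraphs and projections of box products are examples.

**Theorem 5** (cf. [J, Theorem 4.12]). *Let $f:G\to H$ be a UHM, with $H$ recoverable by scaffolds. Then $G$ is recoverable by scaffolds if and only if it has no loops or parallel edges.*

The condition on $G$ is missing from [J]. It is necessary by Theorem 1(a), since the rational weights of loops and parallel edges cannot be recovered. It is automatic if $f$ collapses no edge. It is not automatic in general, since two parallel boundary edges can be collapsed to a single boundary vertex.

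*Proof of sufficiency.* We first make two observations.

**Scaffolds pull back.** Let $S$ be a scaffold of $H$ and put $\tilde S=f^{-1}(S)$. Local injectivity gives (S1) for $\tilde S$. Local surjectivity shows that $f$ maps the sets $A,Z$ of $\tilde S$ into those of $S$. Increasing paths map to increasing paths once collapsed edges are omitted, and infinite ones stay infinite. So $\tilde S$ is a scaffold, and lifts of middle edges are middle. This is the argument of [J, Lemma 4.2].

**Collapsed edges can be certified.** Suppose $v$ is an isolated boundary vertex of $H$, or the leaf of a spike certified by $S$. Let $X$ be the set of vertices over $v$, and let $g:x\to y$ be an edge collapsed to $v$. We claim that $S'=\tilde S\cup\{g\}$ is a scaffold certifying $g$.

The set $X$ lies in the boundary and meets no edge of $\tilde S$. So (S1) holds, and $A,Z$ are unchanged. Cutting an $S'$-increasing path at the occurrences of $g$ leaves $\tilde S$-increasing pieces. Every edge between $X$ and its complement lifts the spike, and so is middle for $\tilde S$. Hence an $S'$-increasing path through $g$ neither starts in $A$ nor ends in $Z$. This gives (S3) and shows that $g$ is middle.

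For (S2) it suffices to show that $g$ cannot occur twice. A piece between two occurrences runs from $y$ to $x$, and its first and last edges are outside $\tilde S$. It has more than one edge, since $G$ has no loops or parallel edges. Removing its first and last edges therefore leaves a path that begins and ends with edges of $\tilde S$. Both ends of that path lie over the unique neighbor of $v$. Repeating its image violates (S2) in $H$. The claim follows.

**Stripping $G$.** Follow the given stripping of $H$, maintaining a UHM between the current graphs.

When boundary edges of $H$ are deleted, delete their lifts. These are boundary edges, certified by the pulled-back scaffolds.

Otherwise the operation on $H$ removes a set $R$ of isolated boundary vertices or leaves. First delete all edges collapsed to vertices of $R$. The claim certifies them. For an isolated vertex, any scaffold $S$ of $H$ will do: take the next one used in stripping $H$, or $\varnothing$ if there is none.

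Each vertex over $R$ now has degree at most one. Delete those of degree zero. Each remaining one is the leaf of a lift $\tilde e$ of a spike. Let $\tilde a$ be the other end of $\tilde e$.

- If $\tilde a$ is interior, contract $\tilde e$. These spikes are disjoint by local injectivity, and are certified by the pulled-back scaffolds.
- If $\tilde a$ is a boundary vertex, keep $\tilde e$, and redefine $f$ to send $\tilde e$ and its leaf to $f(\tilde a)$.

By local surjectivity, every interior vertex over a new boundary vertex of $H$ has become a boundary vertex. So we again have a UHM.

Each vertex or edge of $G$ disappears when its image does, except for the kept edges and their leaves. Those disappear later, when $f(\tilde a)$ does. Hence the stripping exhausts $G$. ∎

## References

Statement numbers in [J] refer to the version revised May 17, 2016.

- **[AIM]** AIM Minimum Rank–Special Graphs Work Group, Zero forcing sets and the minimum rank of graphs, *Linear Algebra Appl.* 428 (2008), 1628–1648.
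- **[CGV]** Y. Colin de Verdière, I. Gitler and D. Vertigan, Réseaux électriques planaires II, *Comment. Math. Helv.* 71 (1996), 144–167.
- **[CIM]** E. B. Curtis, D. Ingerman and J. A. Morrow, Circular planar graphs and resistor networks, *Linear Algebra Appl.* 283 (1998), 115–150.
- **[CM]** E. B. Curtis and J. A. Morrow, Determining the resistors in a network, *SIAM J. Appl. Math.* 50 (1990), 918–930.
- **[DK]** V. Danos and E. Kashefi, Determinism in the one-way model, *Phys. Rev. A* 74 (2006), 052310.
- **[G]** T. George, The twist for electrical networks and the inverse problem, arXiv:2305.10074.
- **[J]** D. Jekel, Layering ∂-graphs and networks, arXiv:1601.00247.
- **[J+]** D. Jekel, A. Levy, W. Dana, A. Stromme and C. Litterell, Algebraic properties of generalized graph Laplacians: resistor networks, critical groups, and homological algebra, arXiv:1604.07075.
- **[Jo]** W. Johnson, Circular planar resistor networks with nonlinear and signed conductors, arXiv:1203.4045.
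- **[KW]** R. W. Kenyon and D. B. Wilson, The space of circular planar electrical networks, arXiv:1411.7425.
- **[RT]** P. Rosenstiehl and R. E. Tarjan, Rectilinear planar layouts and bipolar orientations of planar graphs, *Discrete Comput. Geom.* 1 (1986), 343–353.
- **[TT]** R. Tamassia and I. G. Tollis, A unified approach to visibility representations of planar graphs, *Discrete Comput. Geom.* 1 (1986), 321–341.
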